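# A Short Proof of the Side Information Vending Machine Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Permuter–Weissman formula for the rate distortion cost function of source coding when the decoder's actions determine its side information. The rate is the mean logarithm of a single likelihood ratio. It compares the target distribution with the distribution that a decoder can produce on its own, without a message. We show that a random code with $M$ indices produces every outcome with probability at least a weighted harmonic mean of these two distributions. Achievability then follows from the weak law of large numbers, with no rate splitting, layered codebook, binning or analysis of decoding errors. The converse expands one joint entropy in two ways and needs no convexity lemma.

## I. Introduction

In the Wyner–Ziv problem [2], side information reaches the decoder whatever the encoder says. Permuter and Weissman [1] studied a decoder that first reads the encoder's index and then buys its side information by taking costly actions. For example, the index may tell a sensor which source symbols are worth measuring. The index then has two jobs: it steers the measurements, and it describes what they leave unresolved. Must a proof treat these jobs separately?

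The main theorem of [1] suggests that it must. For a source $X$, an action $A$, side information $Y$ and an auxiliary variable $U$, the optimal rate is the minimum of
$$I(X;A)+I(X;U|Y,A),$$
and the coding scheme of [1] has one layer for each term.

In Section II we prove the theorem without separating the terms. Each index stands for an independent random decoder, which draws an action, observes the side information and guesses $U$. The encoder names one of these decoders. One computation with exponential random variables then bounds from below the probability of every outcome (Lemma 2). We also prove that the minimum is attained with $|\mathcal U|\le|\mathcal X||\mathcal A|+1$. Section III summarizes the argument and its limits.

The achievability argument in [1] combines covering, superposition and binning. Trillingsgaard et al. [3] replace its second layer by one Wyner–Ziv code per action. Their Blahut–Arimoto functional also writes the rate in terms of divergences, as we do.

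The closest work to ours is that of Li and Anantharam [5]. Building on the functional representation of [4], they prove a Poisson matching lemma and deduce a short proof of Wyner–Ziv achievability. Liu and Li [6] extend the method to networks, and Phan, Khisti and Louizos [7] to finitely many proposals. We take from these papers the selection of symbols by shared exponential variables. That method bounds the probability that the decoder fails to recover the encoder's selection. Its direct use here would call for two selections, one for $A$ and one for $U$, each with its own share of the rate and its own error event. We use one undivided index and never ask the encoder and decoder to agree on $U$.

Our choice of action has the law of a likelihood encoder [9], and we average over the competing indices by Jensen's inequality in the manner of Yassaee, Aref and Gohari [8]. The converse condenses the one in [1], using the auxiliary variable familiar from [10, Ch. 11] and [11]. The cardinality bound is the usual Carathéodory argument. The new ingredient is Lemma 2, which we have not found in the literature. None of the cited results is used in the proof.

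## II. The Vending Machine at the Decoder

All alphabets are finite and logarithms are in base 2. We write $[M]=\{1,\dots,M\}$, and $Y^{n\setminus i}$ for $Y^n$ with its $i$th entry removed. The marginals and conditionals of a distribution $p$ are also denoted by $p$. Inequalities between triples are coordinatewise.

### A. The Setup

We are given a source distribution $P_X$, a channel $W(y|x,a)$, a distortion function $\rho:\mathcal X\times\hat{\mathcal X}\to\mathbb R$ and a cost function $\Lambda:\mathcal A\to\mathbb R$. We discard source letters of probability zero. A scheme with blocklength $n$ and $M$ indices consists of three maps $T,f,g$, used as follows.

- The encoder sees $X^n$, which is i.i.d. $\sim P_X$, and sends $T=T(X^n)\in[M]$.
- The decoder takes the actions $A^n=f(T)$ and receives $Y^n\sim\prod_i W(y_i|X_i,A_i)$.
- The decoder outputs $\hat X^n=g(T,Y^n)$.

The triple $(R,D,C)$ is *achievable* if, for every $\varepsilon>0$ and all large $n$, some scheme satisfies
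$$
\frac{\log M}{n}\le R+\varepsilon,\qquad
\frac1n\sum_{i=1}^n E\rho(X_i,\hat X_i)\le D+\varepsilon,\qquad
\frac1n\sum_{i=1}^n E\Lambda(A_i)\le C+\varepsilon. \tag{1}
$$
The rate distortion cost function $R(D,C)$ is the infimum of the rates $R$ for which $(R,D,C)$ is achievable.

### B. The Rate Distortion Cost Tradeoff

Call $(p,\phi)$ a *test pair* if, for some finite set $\mathcal U$,
$$
p(x,a,u,y)=P_X(x)\,p(a,u|x)\,W(y|x,a) \tag{2}
$$
and $\phi$ maps $\mathcal U\times\mathcal Y$ to $\hat{\mathcal X}$. Its rate, distortion and cost are
$$
r=I(X;A)+I(X;U|Y,A),\qquad d=E\rho(X,\phi(U,Y)),\qquad c=E\Lambda(A).
$$
Define
$$
R^{(I)}(D,C)=\inf\{r:\ d\le D,\ c\le C\},
$$
where the infimum is over test pairs and $\inf\emptyset=\infty$. Optimizing over $\phi$ is the same as using the best estimate of $X$ from $(U,Y)$, as in [1].

**Theorem 1** (Permuter and Weissman [1]). *We have $R(D,C)=R^{(I)}(D,C)$. When finite, $R^{(I)}(D,C)$ is attained by a test pair with $|\mathcal U|\le K:=|\mathcal X||\mathcal A|+1$.*

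The proof is organized around the following function on the support of $p$:
$$
L(x,a,u,y)=\frac{p(a,u|x)}{p(a)\,p(u|a,y)}. \tag{3}
$$

*Remark.* Suppose a decoder receives no message. It can still draw $a$ from $p(a)$, observe $y$, and draw $u$ from $p(u|a,y)$. This produces the distribution
$$q(x,a,u,y)=P_X(x)\,p(a)\,W(y|x,a)\,p(u|a,y),$$
and $L=p/q$. The first item below therefore says that $r$ is the relative entropy of $p$ with respect to $q$.

**Lemma 1.** *Properties of test pairs:*

1. *Every test pair satisfies*
$$
r=E\log L=H(X)+H(Y|X,A)-H(Y|A)-H(X|U,A,Y). \tag{4}
$$
2. *Every test pair can be replaced by one with $|\mathcal U|\le K$, the same $d$ and $c$, and no larger $r$.*
3. *If for every $\varepsilon>0$ some test pair has $(r,d,c)\le(R+\varepsilon,D+\varepsilon,C+\varepsilon)$, then some test pair with $|\mathcal U|\le K$ has $(r,d,c)\le(R,D,C)$.*

*Proof:*

1. By (2), $p(u|x,a)=p(u|x,a,y)$. Hence
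$$L=\frac{p(a|x)}{p(a)}\cdot\frac{p(u|x,a,y)}{p(u|a,y)},$$
which gives $E\log L=r$. For the second equality, write $r=I(X;A)+H(X|A,Y)-H(X|U,A,Y)$. The first two terms add up to $H(X)-I(X;Y|A)=H(X)+H(Y|X,A)-H(Y|A)$.

2. Discard letters $u$ of probability zero. Keep $\phi$ and $p(x,a,y|u)$ fixed, and replace the weights $p(u)$ by weights $\lambda_u\ge0$ subject to the $K$ linear equations
$$
\sum_u\lambda_u\,p(x,a|u)=p(x,a)\ \text{ for all }(x,a),\qquad
\sum_u\lambda_u\,E[\rho(X,\phi(U,Y))\,|\,U=u]=d.
$$
These force $\sum_u\lambda_u=1$. Every solution gives a test pair with the same $d$ and the same law of $(X,A,Y)$. Thus $c$ is unchanged, and only the last entropy in (4) varies. That entropy is $\sum_u\lambda_uH(X|A,Y,U=u)$, which is linear in $\lambda$. The solutions form a polytope containing the original weights, so some vertex maximizes this entropy. A vertex has at most $K$ nonzero coordinates, since otherwise the $K$ equations would let it move in two opposite directions.

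3. By item 2 we may take $\mathcal U=[K]$ for every $\varepsilon$. Then $p(a,u|x)$ ranges over a compact set, $\phi$ ranges over a finite set, and $(r,d,c)$ is continuous. Take a limit point as $\varepsilon\to0$. ∎

The next lemma is the whole coding argument. It concerns a single use of the source and the channel.

**Lemma 2.** *Let $p$ have the form (2), let $G$ be a subset of its support, and let $M\ge1$ be an integer. There are maps $T:\mathcal X\to[M]$, $f:[M]\to\mathcal A$ and $h:[M]\times\mathcal Y\to\mathcal U$ with the following property. If $X\sim P_X$, $T=T(X)$, $A=f(T)$ and $Y\sim W(\cdot|X,A)$, then*
$$
\Pr\{(X,A,h(T,Y),Y)\in G\}\ \ge\sum_{(x,a,u,y)\in G}\frac{M\,p(x,a,u,y)}{M-1+L(x,a,u,y)}. \tag{5}
$$

*Proof:* Draw actions $B_1,\dots,B_M$ from $p(a)$, and exponential variables $Z_{m,u}$ of mean one for $m\in[M]$ and $u\in\mathcal U$, all independently. For $p(a)>0$ put $w_x(a,u)=p(a,u|x)/p(a)$. Define
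$$
f(m)=B_m,\qquad
T(x)=\arg\max_m\ \max_u\frac{w_x(B_m,u)}{Z_{m,u}},\qquad
h(m,y)=\arg\max_u\frac{p(u|B_m,y)}{Z_{m,u}}.
$$
Ties are broken in a fixed order, and $p(\cdot|a,y)$ is an arbitrary distribution when $p(a,y)=0$.

Fix $(x,a,u,y)\in G$ and $m\in[M]$, and abbreviate $w=w_x(a,u)>0$ and $L=L(x,a,u,y)$. Condition on $B_1,\dots,B_M$, with $B_m=a$. Consider the inequalities
$$
Z_{m,v}>\frac{p(v|a,y)}{p(u|a,y)}\,Z_{m,u}\qquad\text{for all }v\ne u, \tag{6}
$$
$$
Z_{\ell,v}>\frac{w_x(B_\ell,v)}{w}\,Z_{m,u}\qquad\text{for all }\ell\ne m\text{ and all }v. \tag{7}
$$
The inequalities (6) imply $h(m,y)=u$, and the inequalities (7) imply $T(x)=m$.

Each exponential variable other than $Z_{m,u}$ appears exactly once in (6) and (7). So if $s$ is the sum of all the coefficients of $Z_{m,u}$, the inequalities hold simultaneously with probability $E\,e^{-sZ_{m,u}}=1/(1+s)$. Adding up the coefficients gives
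$$
1+s=\frac1{p(u|a,y)}+\frac Sw=\frac{L+S}{w},\qquad\text{where } S=\sum_{\ell\ne m}\sum_v w_x(B_\ell,v).
$$
The variable $S$ is independent of $B_m$. Its mean is $M-1$, because $E\sum_v w_x(B_\ell,v)=\sum_{b,v}p(b,v|x)=1$. By Jensen's inequality,
$$
\Pr\{f(m)=a,\ T(x)=m,\ h(m,y)=u\}\ \ge\ p(a)\,E\!\left[\frac{w}{L+S}\right]\ \ge\ \frac{p(a,u|x)}{M-1+L}.
$$
Multiply by $P_X(x)W(y|x,a)$ and sum over $m$ and over $G$. This proves (5) on average over the random maps, so it holds for some realization of them. ∎

*Remark.* The summand in (5) equals
$$\left(\frac{1-1/M}{p}+\frac{1/M}{q}\right)^{-1}.$$
This harmonic mean is $q$ when $M=1$, and it is close to $p$ wherever $M$ is much larger than $p/q$. The proof never asks which $u$ attains the encoder's maximum. That is why (6) and (7) constrain disjoint sets of variables, and why no decoding error event arises.

*Proof of Theorem 1:*

**Achievability:** Fix a test pair with $d\le D$ and $c\le C$, and fix $\varepsilon>0$. The product distribution $p^n$ has the form (2) for the $n$-fold source and channel. Its ratio (3) is $L_n=\prod_iL(x_i,a_i,u_i,y_i)$. Let $G$ be the set of points in its support that satisfy
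$$
\frac1n\log L_n\le r+\frac\varepsilon2,\qquad
\frac1n\sum_i\rho(x_i,\phi(u_i,y_i))\le D+\frac\varepsilon2,\qquad
\frac1n\sum_i\Lambda(a_i)\le C+\frac\varepsilon2.
$$
By (4) and the weak law of large numbers, $p^n(G)\to1$.

Apply Lemma 2 to $p^n$ and $G$ with $M=\lfloor2^{n(r+\varepsilon)}\rfloor$. Let the decoder compute $U^n=h(T,Y^n)$ and output $\hat X_i=\phi(U_i,Y_i)$. On $G$ we have $L_n/M\le2^{1-n\varepsilon/2}$, so
$$
\Pr\{(X^n,A^n,U^n,Y^n)\in G\}\ \ge\ \frac{p^n(G)}{1+2^{1-n\varepsilon/2}}\ \longrightarrow\ 1.
$$
Since $\rho$ and $\Lambda$ are bounded, (1) holds with $R=r$ for all large $n$. Thus $R(D,C)\le R^{(I)}(D,C)$.

**Converse:** Let $(R,D,C)$ be achievable, and take a scheme satisfying (1). Let $J$ be uniform on $[n]$ and independent of $(X^n,Y^n)$. Set
$$
(X,A,Y)=(X_J,A_J,Y_J),\qquad U=(J,T,Y^{n\setminus J}).
$$
Then $X\sim P_X$. The variables $X,A,U,J$ are functions of $(J,X^n,Y^{n\setminus J})$, and given this triple, $Y$ has law $W(\cdot|X,A)$. Hence the law of $(X,A,U,Y)$ has the form (2). The pair $(U,Y)$ carries the same information as $(J,T,Y^n)$, so it determines $A$ and $\hat X_J$. Writing $\hat X_J=\phi(U,Y)$, we get a test pair with $d\le D+\varepsilon$ and $c\le C+\varepsilon$.

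Now expand $H(X^n,Y^n)$ in two ways:
$$
\begin{aligned}
nH(X)+nH(Y|X,A)&\overset{(a)}{=}H(X^n,Y^n)\\
&\overset{(b)}{=}H(T)+H(Y^n|T)+H(X^n|T,Y^n)\\
&\overset{(c)}{\le}\log M+\sum_iH(Y_i|A_i)+\sum_iH(X_i|T,Y^n)\\
&\overset{(d)}{\le}\log M+nH(Y|A)+nH(X|U,A,Y).
\end{aligned}
$$
Step (a) holds because the source and the channel are memoryless and $A^n$ is a function of $X^n$. Step (b) holds because $T$ is a function of $X^n$. Step (c) uses subadditivity of entropy and the fact that $A_i$ is a function of $T$. In step (d), the two sums equal $nH(Y|A,J)$ and $nH(X|U,A,Y)$, and we drop $J$ from the first.

By (4), this chain says that $r\le\frac1n\log M\le R+\varepsilon$. Since $\varepsilon$ is arbitrary, item 3 of Lemma 1 gives $R^{(I)}(D,C)\le R$. Thus $R^{(I)}(D,C)\le R(D,C)$.

Finally, item 3 with $R=R^{(I)}(D,C)$ shows that a finite infimum is attained with $|\mathcal U|\le K$. ∎

### C. Examples

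*1) The Lossless Case:* Take $U=X$ and let $G$ be the support of $p$. For any $p(a|x)$, Lemma 2 gives a code that recovers $X$ with probability at least
$$
E\left[\frac{M}{M-1+L}\right],\qquad L=\frac{p(A|X)}{p(A)\,p(X|A,Y)}.
$$
Here $E\log L=I(X;A)+H(X|Y,A)$, which is the lossless rate expression in [1].

*2) No Actions:* If $|\mathcal A|=1$, then $L=p(u|x)/p(u|y)$ and our code is the finite-alphabet version of the Wyner–Ziv code in [5]. The matching argument of [5] gives (5) with $M+L$ in the denominator in place of $M-1+L$. Thus Lemma 2 handles actions with a bound of the same form as the known bound without them.

## III. Summary and Open Questions

We have proved the main theorem of [1], including attainment of the minimum and a cardinality bound. The direct part rests on one inequality for one random code, and the converse on two expansions of one entropy. Neither part needs to assign a separate rate to the actions.

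Our converse uses the fact that the actions depend on the index alone. For actions that may also depend on past side information, see [12]. We have not treated actions taken at the encoder, which are the second subject of [1]. It would be interesting to know whether the harmonic mean bound (5) has a counterpart there, or in the problems with several decoders studied in [11].
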